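\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{The three-space problem for $C(\omega^{\omega^\alpha})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is an operator from $C(\omega^\omega)$ onto $c_0$ whose kernel contains
no copy of $C(\omega^\omega)$. Thus the three-space theorem of Lindenstrauss
and Pe{\l}czy\'nski for $C[0,1]$ does not extend to countable compact spaces.
More generally, if $1\le\alpha<\omega_1$ and $\alpha$ is not of the form
$\omega^\lambda$ with $\lambda$ a limit ordinal, then
$C(\omega^{\omega^\alpha})$ has a subspace such that neither the subspace nor
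the quotient contains $C(\omega^{\omega^\alpha})$. There is no such subspace if
$\alpha=\omega^\alpha$. For $\beta<\alpha$, the kernel of every surjection from
$C(\omega^{\omega^\alpha})$ onto $C(\omega^{\omega^\beta})$ contains
$C(\omega^{\omega^\gamma})$ exactly when $\beta+1+\gamma\le\alpha$.
\end{abstract}

\maketitle

Lindenstrauss and Pe{\l}czy\'nski \cite{LP} proved that if $Y$ is a subspace of
$C[0,1]$, then $Y$ or $C[0,1]/Y$ contains an isomorphic copy of $C[0,1]$. The
same statement is true of $c_0$, and Talagrand \cite{T} showed that it is false
for $L_1$. Up to isomorphism, the other separable infinite dimensional
$C(K)$-spaces are the spaces $C(\omega^{\omega^\alpha})$,
$1\le\alpha<\omega_1$. These are primary, by theorems of Alspach and Benyamini
\cite{AB} and Billard \cite{Bi}, so the statement holds for them when $Y$ is
complemented. As far as we know, the problem for arbitrary subspaces has
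remained open for every $\alpha\ge1$.

In this paper we show that the answer is negative already for
$C(\omega^\omega)$, and that in general it depends on the arithmetic of
$\alpha$. If the quotient is required to have smaller Szlenk index than the
whole space, then a counterexample exists exactly when $\alpha$ is not of the
form $\omega^\lambda$ with $\lambda$ a limit ordinal. In particular there is one
whenever $1\le\alpha<\omega^\omega$. There is no counterexample of any kind if
$\alpha=\omega^\alpha$. For the other ordinals $\omega^\lambda$ we do not decide
the case of quotients with full Szlenk index. These results are
Theorem~\ref{main}. When the quotient is a smaller $C(K)$-space,
Theorem~\ref{kernels} determines exactly which $C(K)$-spaces the subspace must
contain.

The closest earlier constructions are the twisted sum of $C(\omega^\omega)$ and
$c_0$ with strictly singular quotient map due to Cabello S\'anchez, Castillo,
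Kalton and Yost \cite{CCKY}, and the isomorphic $\ell_1$-predual in
$C(\omega^\omega)$ due to Gasparis \cite{G}. In both, a sequence which stays
large under a certain operator cannot be equivalent to the basis of $c_0$. Our
subspaces have a similar property. We obtain them as kernels of small
perturbations of a surjection, which lets us prescribe the quotient. The idea
of accumulating oscillation along successive derived sets goes back to work on
averaging operators; see Ditor \cite{D}. The positive results use theorems of
Alspach \cite{A1,A2} and Bourgain \cite{Bo}, which are stated where they are
needed.

Banach spaces are real and subspaces are closed. A space \emph{contains} $X$ if
it has a subspace isomorphic to $X$, and an operator \emph{fixes} $X$ if it is
an isomorphism on such a subspace. A \emph{quotient map} takes the open unit
ball onto the open unit ball. Ordinals are countable and limit ordinals are
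nonzero. The letters $K,L,M$ denote countable compact metric spaces,
$K^{(\eta)}$ is the derived set of order $\eta$, and the \emph{rank} of $p\in K$
is the largest $\eta$ with $p\in K^{(\eta)}$. We write $C(\gamma)=C([1,\gamma])$
and
\[
K_\alpha=[1,\omega^{\omega^\alpha}],\qquad X_\alpha=C(K_\alpha).
\]
Thus $X_0$ is isomorphic to $c_0$ and $X_1=C(\omega^\omega)$. If $K^{(\sigma)}$
has exactly $k$ points, $1\le k<\omega$, then $K$ is homeomorphic to
$[1,\omega^\sigma k]$, \cite{MS}, and $C(K)$ is isomorphic to $X_\alpha$ when
$\omega^\alpha\le\sigma<\omega^{\alpha+1}$, \cite{BP}. Also by \cite{BP},
$X_\alpha$ contains $X_\gamma$ if and only if $\gamma\le\alpha$, and $X_\alpha$
is isomorphic to $c_0(X_\alpha)$ and to its own subspaces of finite
codimension. A non-compact operator on $X_\alpha$ is not weakly compact, since
$X_\alpha^*=\ell_1$, and so it fixes $c_0$, \cite{P}.

For a w$^*$-compact set $B\subset Z^*$, let $s_\epsilon(B)$ be the set of points
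of $B$ all of whose relative w$^*$-neighborhoods have diameter greater than
$\epsilon$. Iterate this operation, taking intersections at limit ordinals. Let
$\Sz(Z,\epsilon)$ be the least $\zeta$ with
$s_\epsilon^\zeta(B_{Z^*})=\emptyset$, which is never a limit ordinal. The Szlenk
index is $\Sz(Z)=\sup_{\epsilon>0}\Sz(Z,\epsilon)$. The index of an operator $T$
into $Z$ is defined in the same way from $T^*(B_{Z^*})$. For spaces with
separable dual, $\Sz(Z)$ is a power of $\omega$, is an isomorphic invariant,
does not increase on passing to subspaces, and satisfies
\begin{equation}\tag{$*$}\label{submult}
\Sz(Z,2^{-k})\le \Sz(Z,1/2)^k,\qquad k\in\mathbb N;
\end{equation}
see \cite{L}. Finally, $\Sz(X_\alpha)=\omega^{\alpha+1}$, \cite{S}.

\section{Null Families of Closed Sets}

All of our surjections start from an operator which records the oscillation of
a function on each of a sequence of small sets.

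\begin{definition}
A \emph{null family} in $K$ is a finite or infinite sequence $\cL=(L_t)$ of
disjoint nonempty closed sets such that, for each $\epsilon>0$, only finitely
many have diameter greater than $\epsilon$. Let $K/\cL$ be the space obtained by
collapsing each $L_t$ to a point. Fix base points $l_t\in L_t$, let $C_0(L_t)$
be the space of continuous functions on $L_t$ vanishing at $l_t$, and put
\[
\Delta_tg=g|_{L_t}-g(l_t),\qquad \Delta g=(\Delta_tg)_t,\qquad g\in C(K).
\]
\end{definition}

\begin{lemma}\label{delta}
The space $K/\cL$ is compact and metrizable. The map $\Delta$ is an operator of
norm at most $2$ from $C(K)$ onto $(\sum C_0(L_t))_{c_0}$, its kernel is
isometric to $C(K/\cL)$, and the image of the open unit ball contains the open
unit ball.
\end{lemma}

\begin{proof}
Suppose that $a_k,b_k\in L_{t_k}$, $a_k\to a$ and $b_k\to b$. Either $t_k$ is
constant along a subsequence or $a=b$. Hence the equivalence relation defining
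$K/\cL$ is closed, and $K/\cL$ is a countable compact Hausdorff space. By
uniform continuity $\Delta$ takes values in the $c_0$-sum. The assertions about
its norm and kernel are clear.

Let $h=(h_t)$ be supported on a finite set $F$. Collapse only the sets $L_t$
with $t\notin F$ and apply Tietze's theorem in the resulting space. This gives
$g\in C(K)$ with $\|g\|=\|h\|$ which equals $h_t$ on $L_t$ for $t\in F$ and is
constant on each of the other $L_t$. Then $\Delta g=h$. Every element of the
open unit ball of the $c_0$-sum is the sum of a series of finitely supported
elements whose norms add up to less than $1$. The last assertion follows.
\end{proof}

We need null families of two kinds. The first kind lowers ranks. For an ordinal
$\rho\ge1$ the sets
\[
K^{(\rho\eta)}\setminus K^{(\rho(\eta+1))},\qquad \eta\ge0,
\]
partition $K$, and we call them the \emph{$\rho$-layers}. A
\emph{$\rho$-partition} of $K$ is a null family which covers $K$ and each of
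whose members is a relatively open subset of a $\rho$-layer.

\begin{lemma}\label{partition}
Every $K$ has a $\rho$-partition. If $\cL$ is any $\rho$-partition of $K$, then
$L^{(\rho)}=\emptyset$ for each $L\in\cL$, and $K^{(\rho\lambda)}=\emptyset$
implies $(K/\cL)^{(\lambda)}=\emptyset$.
\end{lemma}

\begin{proof}
Enumerate $K$. Given $L_1,\dots,L_{t-1}$, let $p$ be the first point not yet
covered, and suppose that $p$ lies in the layer with index $\eta$. Choose a
clopen neighborhood $V$ of $p$ of diameter less than $1/t$ which misses
$L_1,\dots,L_{t-1}$ and $K^{(\rho(\eta+1))}$, and put
$L_t=V\cap K^{(\rho\eta)}$. This produces a $\rho$-partition.

If $L\in\cL$ lies in the layer with index $\eta$, then
$L^{(\rho)}\subset L\cap K^{(\rho\eta+\rho)}=\emptyset$. Let $\pi:K\to K/\cL$ be
the natural map. Since $K^{(\rho\eta)}\setminus L$ is compact, the point
$\pi(L)$ is isolated in $\pi(K^{(\rho\eta)})$. It follows by induction that
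$(K/\cL)^{(\eta)}\subset\pi(K^{(\rho\eta)})$ for all $\eta$. At limit ordinals we
use the fact that each $K^{(\rho\eta)}$ is a union of members of $\cL$.
\end{proof}

Families of the second kind force functions which oscillate on all of their
members to overlap.

\begin{lemma}\label{overlap}
Let $M$ be nonempty with $M^{(\rho)}=\emptyset$, let $N\in\mathbb N$, and let $U$
be an open subset of $K$ which meets $K^{(\rho N)}$. There is an infinite null
family $(L_t)$ of subsets of $U$, with base points, such that
\begin{enumerate}
\item each $C_0(L_t)$ is isometric to $C(M)$;
\item if $c>0$ and $(g_m)\subset C(K)$ satisfies
$\liminf_m\|\Delta_tg_m\|>2c$ for every $t$, then $\sum_m|g_m(s)|>Nc$ for some
$s\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M^+$ be $M$ with an isolated point added. It is homeomorphic to
$[1,\omega^\sigma k]$ for some $\sigma<\rho$ and $k\in\mathbb N$. Fix a countable
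base for $U$, and list as $(O_t,i_t)_{t\in\mathbb N}$ all pairs $(O,i)$ such that
$O$ is in the base, $0\le i<N$, and $O$ meets $K^{(\rho(i+1))}$. We choose
inductively a copy $L_t$ of $M^+$ which lies in $O_t$ and in the $\rho$-layer
with index $i_t$.

Write $i=i_t$ and take $p\in O_t\cap K^{(\rho(i+1))}$. The sets already chosen in
the layer with index $i$ are closed and do not contain $p$. So $p$ has an open
neighborhood $V\subset O_t$ of diameter less than $1/t$ which misses them. The
set $V$ contains infinitely many points of rank $\rho i+\sigma$. Take $k$ of
them, together with clopen neighborhoods in $V$ which contain no other point of
rank at least $\rho i+\sigma$. Let $L_t$ be the intersection of $K^{(\rho i)}$
with the union of these neighborhoods. Then $L_t$ lies in the required layer
and misses all the earlier sets. Since $L_t^{(\sigma)}$ has $k$ points, $L_t$ is
homeomorphic to $M^+$. Taking the added point as the base point gives (1).

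For (2) we find open sets $U=W_0\supset W_1\supset\dots\supset W_N$ and integers
$m_1<\dots<m_N$ such that $W_j$ meets $K^{(\rho(N-j))}$ and, for $j\ge1$,
$|g_{m_j}|>c$ on $W_j$. Given $W_j$ with $j<N$, there is a $t$ with
$L_t\subset W_j\cap K^{(\rho(N-j-1))}$. Choose $m_{j+1}$, larger than the
previous integers, with $\|\Delta_tg_{m_{j+1}}\|>2c$. Then $|g_{m_{j+1}}|>c$ at
some point of $L_t$, and we may put $W_{j+1}=W_j\cap\{|g_{m_{j+1}}|>c\}$. Any
$s\in W_N$ satisfies (2).
\end{proof}

\section{Copies of $X_\gamma$ in Kernels}

In this section we show that a subspace must be large if the quotient is
sufficiently small. This gives our positive results, and it is also used in the
analysis of the counterexamples. The support of a function is the closure of
the set where it is nonzero.

\begin{definition}
A function $g\in C(K)$ is an \emph{$\eta$-ramp} if $0\le g\le1$ and $g=1$ on a
neighborhood of some point of rank at least $\eta$. An operator $T:C(K)\to Z$ is
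\emph{$\rho$-small} if, for every ordinal $\eta$, every point $p$ of rank at
least $\eta+\rho$, every open neighborhood $O$ of $p$ and every $\epsilon>0$,
there is an $\eta$-ramp $g$ with $\supp g\subset O\setminus\{p\}$ and
$\|Tg\|<\epsilon$.
\end{definition}

We recall the sets which define the index of Wolfe \cite{W}. For
$B\subset C(K)^*$, let $P_0(\epsilon,B)$ consist of the pairs $(\mu,G)$ with
$\mu\in B$, $G$ open in $K$ and $|\mu|(G)\ge\epsilon$. For $\zeta>0$ such a pair
belongs to $P_\zeta(\epsilon,B)$ if there are
$(\mu_n,G_n)\in P_{\zeta_n}(\epsilon,B)$ such that $\mu_n\to\mu$ in the
w$^*$-topology, the $G_n$ are disjoint, and $\overline{\bigcup G_n}\subset G$.
Here $\zeta_n+1=\zeta$ if $\zeta$ is a successor and $\zeta_n\uparrow\zeta$ if
$\zeta$ is a limit. We need the following theorem of Alspach \cite{A1}, in the
form given in \cite[Theorem 3.1]{A2}.

\begin{theorem}\label{alspach}
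Let $\delta\ge1$ and let $T$ be an operator from $C(K)$ into a separable space
$Z$. If there is an $\epsilon>0$ such that
$P_\zeta(\epsilon,T^*(B_{Z^*}))\neq\emptyset$ for all $\zeta<\omega^\delta$, then
$T$ fixes $X_\delta$.
\end{theorem}

\begin{lemma}\label{small}
Let $T:C(K)\to Z$ be an operator. If $T$ is compact, then it is $1$-small. If
$\delta\ge1$ and $T$ does not fix $X_\delta$, then $T$ is $\omega^\delta$-small.
\end{lemma}

\begin{proof}
If $p$ has rank at least $\eta+1$, then $O\setminus\{p\}$ contains a sequence of
disjoint clopen sets which meet $K^{(\eta)}$. Their indicator functions form a
weakly null sequence of $\eta$-ramps. This proves the first assertion.

For the second, we may assume that $Z$ is separable. Suppose that the
definition of $\omega^\delta$-smallness fails for $\eta,p,O$ and $\epsilon$. Put
$O'=O\setminus\{p\}$ and $B=T^*(B_{Z^*})$. We claim that if $s\in O'$ has rank at
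least $\eta+\zeta$, then there is a $\mu\in B$ such that
\begin{equation}\label{claim}
\mu(V)\ge\epsilon\ \text{ and }\ (\mu,V)\in P_\zeta(\epsilon,B)
\quad\text{for all clopen $V$ with } s\in V\subset O'.
\end{equation}

Let $\zeta=0$. The functions $g$ with $0\le g\le1$ which are supported in $O'$
and equal $1$ near $s$ form a convex set of $\eta$-ramps, so $\|Tg\|\ge\epsilon$
on this set. By the Hahn--Banach theorem there is a $z^*\in B_{Z^*}$ with
$z^*(Tg)\ge\epsilon$ for all such $g$. Take $\mu=T^*z^*$.

Let $\zeta>0$, and choose $(\zeta_n)$ as in the definition of $P_\zeta$. There
are distinct points $s_n\in O'\setminus\{s\}$ converging to $s$ such that $s_n$
has rank at least $\eta+\zeta_n$. Let $\mu_n$ satisfy \eqref{claim} for $s_n$ and
$\zeta_n$. After passing to a subsequence, $(\mu_n)$ has a w$^*$-limit
$\mu\in B$. If $V$ is clopen and $s\in V\subset O'$, then $s_n\in V$ for large
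$n$, and so $\mu(V)=\lim\mu_n(V)\ge\epsilon$. These $s_n$ have disjoint clopen
neighborhoods $V_n\subset V$, and $(\mu_n,V_n)\in P_{\zeta_n}(\epsilon,B)$. Hence
$(\mu,V)\in P_\zeta(\epsilon,B)$, and the claim is proved.

For each $\zeta<\omega^\delta$ the set $O'$ contains a point of rank
$\eta+\zeta$. Theorem~\ref{alspach} now shows that $T$ fixes $X_\delta$.
\end{proof}

Next we assemble ramps into a copy of $C(\omega^\lambda)$. For
$f\in C(\omega^\lambda)$ we write $f(\infty)$ for $f(\omega^\lambda)$.

\begin{lemma}\label{nuclear}
Let $T:C(K)\to Z$ be $\rho$-small. Let $g\in C(K)$, $0\le g\le1$, be equal to $1$
on an open set $U$ which contains a point $p$ of rank at least $\rho\lambda$. For
each $\epsilon>0$ there is an operator $J:C(\omega^\lambda)\to C(K)$ such that
\begin{enumerate}
\item $J1=g$, and $Jf=f(\infty)g$ outside $U$ for all $f$;
\item $\sup_U|Jf|=\|f\|$ for all $f$;
\item the operator $f\mapsto TJf-f(\infty)Tg$ has nuclear norm at most
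$\epsilon$.
\end{enumerate}
In particular, $J$ is an isometry.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. For $\lambda=0$ put $Jf=f(\infty)g$. If
$\lambda>0$, then $[1,\omega^\lambda)$ is the union of a sequence of disjoint
clopen sets $S_n$, where $S_n$ is homeomorphic to $[1,\omega^{\lambda_n}]$ and
$\lambda_n<\lambda$. We regard $f_n=f|_{S_n}$ as an element of
$C(\omega^{\lambda_n})$.

Put $\epsilon_n=2^{-n-2}\epsilon$. Since $\rho\lambda\ge\rho\lambda_n+\rho$, we
can choose successively $\rho\lambda_n$-ramps $g_n$ with disjoint supports in
$U\setminus\{p\}$ and $\|Tg_n\|<\epsilon_n$. Let $U_n$ be an open set which meets
$K^{(\rho\lambda_n)}$ and on which $g_n=1$. Let $J_n$ be given by the inductive
hypothesis for $\lambda_n,g_n,U_n$ and $\epsilon_n$, and define
\[
Jf=f(\infty)g+\sum_{n=1}^\infty J_n\bigl(f_n-f(\infty)\bigr).
\]
The terms of the series are disjointly supported and tend to $0$ in norm, so the
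series converges. Property (1) is clear. On $U_n$ we have $Jf=J_nf_n$. On
$\supp g_n\setminus U_n$ we have $Jf=f(\infty)(1-g_n)+f_n(\infty)g_n$, and on the
rest of $U$ we have $Jf=f(\infty)$. This gives (2). The nuclear norm in (3) is at
most $2\sum_n(\|Tg_n\|+\epsilon_n)\le\epsilon$.
\end{proof}

\begin{proposition}\label{positive}
Let $q:X\to Z$ be a surjective operator between Banach spaces.
\begin{enumerate}
\item If $q$ is compact on a subspace isomorphic to $X_\gamma$, then $\ker q$
contains $X_\gamma$.
\item If $X$ contains $X_\alpha$, $\delta\ge1$ and $\delta+\gamma\le\alpha$, then
$\ker q$ contains $X_\gamma$ or $Z$ contains $X_\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) put $\alpha=\gamma$ and $\delta=0$. In (2) suppose that $Z$ does not
contain $X_\delta$. In either case, by Lemma~\ref{small}, there is an isomorphic
embedding $i:X_\alpha\to X$ such that $qi$ is $\omega^\delta$-small. The last
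point of $K_\alpha$ has rank $\omega^\alpha\ge\omega^\delta\omega^\gamma$. Apply
Lemma~\ref{nuclear} to $qi$ with $g=1$, $U=K_\alpha$ and $\lambda=\omega^\gamma$.
On the hyperplane $H=\{f\in X_\gamma:f(\infty)=0\}$ the operator $qiJ$ has
nuclear norm at most $\epsilon$. Lifting the vectors in a nuclear
representation, we obtain $D:H\to X$ with $qD=qiJ|_H$ and $\|D\|\le C\epsilon$,
where $C$ depends only on $q$. For small $\epsilon$, $iJ|_H-D$ is an isomorphism
of $H$ into $\ker q$.
\end{proof}

The next lemma is the test which we apply to the subspaces of our kernels.

\begin{lemma}\label{test}
Let $\alpha=\delta+\gamma_0$, let $(L_n)$ be an $\omega^\delta$-partition of
$K_\alpha$, and let $R_n:X_\alpha\to C(L_n)$ be the restriction operators. If
$E\subset X_\alpha$ is isomorphic to $X_\gamma$ and every $R_n$ is compact on
$E$, then $\gamma\le\gamma_0$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem we can divide $L_n$ into finitely many
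relatively clopen sets on each of which every $f\in B_E$ has oscillation at most
$1/n$. Together these sets form another $\omega^\delta$-partition $\cL$. On $E$
the associated operator $\Delta$ is a norm limit of compact operators. By
Lemma~\ref{delta} and Proposition~\ref{positive}(1), $C(K_\alpha/\cL)$ contains
$X_\gamma$. Since $\omega^\delta(\omega^{\gamma_0}+1)>\omega^\alpha$,
Lemma~\ref{partition} gives
$(K_\alpha/\cL)^{(\omega^{\gamma_0}+1)}=\emptyset$. Thus $C(K_\alpha/\cL)$ embeds
in $X_{\gamma_0}$, and $\gamma\le\gamma_0$.
\end{proof}

\section{Construction of the Surjections}

We now construct a surjection whose kernel consists of functions $g$ which must
oscillate on many sets whenever $A_ng$ is large. The operators $A_n$ can be
prescribed arbitrarily.

\begin{proposition}\label{construction}
Let $\alpha\ge1$. For each $n\in\mathbb N$ let $M_n$ be nonempty with
$M_n^{(\omega^\alpha)}=\emptyset$, let $Q_n:C(M_n)\to F_n$ be a quotient map, and
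let $A_n:X_\alpha\to F_n$ be an operator. Then there is a surjective operator
\[
q:X_\alpha\to\Bigl(\sum_n c_0(F_n)\Bigr)_{c_0}
\]
such that each $A_n$ is compact on every subspace of $\ker q$ which is
isomorphic to one of the spaces $X_\gamma$.
\end{proposition}

\begin{proof}
We may assume that $\|A_n\|\le1$. By compactness there are
$\rho_n<\omega^\alpha$ with $M_n^{(\rho_n)}=\emptyset$. Since
$\rho_nN<\omega^\alpha$ for all $N\in\mathbb N$, we can choose successively
disjoint clopen sets $U_{n,N}\subset[1,\omega^{\omega^\alpha})$, of diameter less
than $1/(n+N)$, such that $U_{n,N}$ meets $K_\alpha^{(\rho_nN)}$. Apply
Lemma~\ref{overlap} to $M_n$, $\rho_n$, $N$ and $U_{n,N}$. The union of the
resulting families is a null family $(L_t)_{t\in\mathbb N}$. Write $n(t)=n$ if
$L_t\subset U_{n,N}$ for some $N$, and identify $C_0(L_t)$ with $C(M_{n(t)})$.
Each $n$ occurs infinitely often, so the space in the statement is
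$Z=(\sum_tF_{n(t)})_{c_0}$.

Let $(\Pi_t)$ be a sequence of finite rank operators of norm one on $X_\alpha$
which converges strongly to the identity. Define $\Phi,B:X_\alpha\to Z$ by
\[
(\Phi g)_t=Q_{n(t)}\Delta_tg,\qquad (Bg)_t=\tfrac14A_{n(t)}(g-\Pi_tg),
\]
and put $q=\Phi-B$. The operator $B$ takes values in $Z$ because $\Pi_tg\to g$,
and $\|B\|\le1/2$. By Lemma~\ref{delta}, the image under $\Phi$ of the open unit
ball contains the open unit ball of $Z$. Therefore $\|q^*z^*\|\ge\|z^*\|/2$ for
all $z^*\in Z^*$, and $q$ is onto.

Suppose that $E\subset\ker q$ is isomorphic to $X_\gamma$ and that $A_n$ is not
compact on $E$. Then there is a sequence $(g_m)$ in $E$, equivalent to the unit
vector basis of $c_0$, with $\|A_ng_m\|\ge1$. For each $t$ we have
$\lim_m\|\Pi_tg_m\|=0$. Since $\Phi g_m=Bg_m$, it follows that whenever $n(t)=n$,
\[
\liminf_m\|\Delta_tg_m\|\ge\liminf_m\|Q_n\Delta_tg_m\|
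=\tfrac14\liminf_m\|A_n(g_m-\Pi_tg_m)\|\ge\tfrac14 .
\]
By Lemma~\ref{overlap}(2), $\sup_s\sum_m|g_m(s)|>N/9$ for every $N$. This is
impossible, because the sums $\sum_{m\le k}\pm g_m$ are uniformly bounded.
\end{proof}

\begin{theorem}\label{kernels}
Let $\beta<\alpha<\omega_1$ and $\gamma<\omega_1$. The kernel of every operator
from $X_\alpha$ onto $X_\beta$ contains $X_\gamma$ if and only if
$\beta+1+\gamma\le\alpha$. In particular, there is an operator from
$C(\omega^\omega)$ onto $c_0$ whose kernel does not contain $C(\omega^\omega)$.
\end{theorem}

\begin{proof}
Since $X_\beta$ does not contain $X_{\beta+1}$, the condition is sufficient by
Proposition~\ref{positive}(2).

For the converse write $\alpha=\beta+1+\gamma_0$, and let $(L_n)$ be an
$\omega^{\beta+1}$-partition of $K_\alpha$. Since
$L_n^{(\omega^{\beta+1})}=\emptyset$, there are isomorphic embeddings
$i_n:C(L_n)\to X_\beta$. Apply Proposition~\ref{construction} with
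$M_n=K_\beta$, with $Q_n$ the identity of $X_\beta$, and with $A_n=i_nR_n$. The
range of the resulting operator $q$ is $c_0(X_\beta)$, which is isomorphic to
$X_\beta$. If $E\subset\ker q$ is isomorphic to $X_\gamma$, then every $R_n$ is
compact on $E$. Lemma~\ref{test} gives $\gamma\le\gamma_0$, that is,
$\beta+1+\gamma\le\alpha$.
\end{proof}

If $\alpha$ is an infinite power of $\omega$, then $\beta+1+\alpha=\alpha$ for
every $\beta<\alpha$. For these ordinals a counterexample needs a quotient which
is not a $C(K)$-space. The following renorming provides one when the exponent is
a successor.

\begin{lemma}\label{renorm}
Let $\beta\ge1$ and $\alpha=\beta\omega$, and suppose that
$L_n^{(\omega^\alpha)}=\emptyset$ for all $n$. Then there are spaces $M_n$ with
$M_n^{(\omega^\alpha)}=\emptyset$ and quotient maps $Q_n:C(M_n)\to F_n$ such that
$F_n$ is $C(L_n)$ with an equivalent norm and $Z=(\sum_nc_0(F_n))_{c_0}$ satisfies
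$\Sz(Z)\le\omega^\alpha$.
\end{lemma}

\begin{proof}
Put $\rho=\omega^\beta$, so that $\omega^\alpha=\sup_m\rho^m$. Fix $n$ and choose
$m=m(n)\in\mathbb N$ with $L_n^{(\rho^m)}=\emptyset$. Let $L_{n,0}=L_n$, and for
$j<m$ let $L_{n,j+1}$ be the quotient of $L_{n,j}$ by a $\rho$-partition. By
Lemma~\ref{partition}, $L_{n,j}^{(\rho^{m-j})}=\emptyset$, so $L_{n,m}$ is finite.
The spaces $G_{n,j}=C(L_{n,j})$ form a decreasing chain of subspaces of $C(L_n)$.
Put $G_{n,m+1}=\{0\}$.

Let $M_n$ be the disjoint union of $L_{n,0},\dots,L_{n,m}$. Define
\[
Q_n(f_0,\dots,f_m)=\sum_{j=0}^m16^jf_j,\qquad f_j\in G_{n,j},
\]
and let $F_n$ be $C(L_n)$ with the norm which makes $Q_n$ a quotient map. Let
$H_n\subset C(M_n)$ consist of those $(f_j)$ with $f_j\in G_{n,j+1}$ for all $j$.
For such an element,
\[
Q_n(f_0,\dots,f_m)=\tfrac1{16}\,Q_n(0,f_0,\dots,f_{m-1}).
\]
Put $X=(\sum_nc_0(C(M_n)))_{c_0}$ and $H=(\sum_nc_0(H_n))_{c_0}$. The maps $Q_n$
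induce a quotient map $Q:X\to Z$ with $\|Q|_H\|\le1/16$.

The space $X/H$ is a $c_0$-sum of copies of the spaces $G_{n,j}/G_{n,j+1}$. By
Lemmas~\ref{delta} and~\ref{partition}, each of these is $2$-isomorphic to a
subspace of a $c_0$-sum of spaces $C(L)$ with $L^{(\rho)}=\emptyset$. (For $j=m$
this holds because $L_{n,m}$ is finite.) The one point compactification of a
countable disjoint union of such spaces $L$ has empty derived set of order
$\rho+1$. Hence $X/H$ embeds in $X_\beta$, and $\Sz(X/H)\le\omega^{\beta+1}$.

Let $D$ be the closed ball of radius $2$ in $H^\perp=(X/H)^*$. We claim that for
each $z^*\in s_{1/2}^\zeta(B_{Z^*})$ there is a $u^*\in s_{1/8}^\zeta(D)$ with
$\|Q^*z^*-u^*\|\le1/16$. For $\zeta=0$ this follows from the Hahn--Banach theorem,
and at limit ordinals it follows by compactness. Suppose that it holds for
$\zeta$ and that $z^*\in s_{1/2}^{\zeta+1}(B_{Z^*})$. There are
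$z_k^*\in s_{1/2}^\zeta(B_{Z^*})$ which converge w$^*$ to $z^*$ and satisfy
$\|z_k^*-z^*\|>1/4$. Choose corresponding $u_k^*\in s_{1/8}^\zeta(D)$. We may
assume that they converge w$^*$ to some $u^*$. Then $\|Q^*z^*-u^*\|\le1/16$, and
since $Q^*$ is an isometry, $\|u_k^*-u^*\|>1/4-2/16=1/8$. Thus
$u^*\in s_{1/8}^{\zeta+1}(D)$.

The claim shows that $\Sz(Z,1/2)\le\Sz(X/H,1/16)\le\omega^{\beta+1}$. By
\eqref{submult}, $\Sz(Z,2^{-k})\le\omega^{(\beta+1)k}<\omega^\alpha$ for all $k$.
\end{proof}

\section{The Three-Space Problem}

If the ambient space is allowed to be larger than $X_\alpha$, there is a
counterexample for every $\alpha\ge1$. It comes from the familiar device of
pulling back a surjection defined on $\ell_1$; see \cite{CG}.

\begin{proposition}
If $\alpha\ge1$, then $X_\alpha\oplus\ell_1$ has a subspace $Y$ such that $Y$ does
not contain $C(\omega^\omega)$ and the quotient by $Y$ does not contain
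$X_\alpha$.
\end{proposition}

\begin{proof}
Let $(L_n)$ be an $\omega^\alpha$-partition of $K_\alpha$ and let
$Z=(\sum C(L_n))_{\ell_1}$. Define $A:X_\alpha\to Z$ by $Af=(2^{-n}R_nf)$, choose
a surjection $Q:\ell_1\to Z$, and put $Y=\{(f,w):Af=Qw\}$. The quotient by $Y$ is
isomorphic to $Z$.

Every operator $J:X_\alpha\to Z$ is the norm limit of its truncations to finitely
many coordinates. Otherwise there would be disjointly supported
$z_k^*\in B_{Z^*}$ with $\inf\|J^*z_k^*\|>0$, and $\sum J^*z_k^*$ would be a
divergent weakly unconditionally Cauchy series in $\ell_1$. Since
$L_n^{(\omega^\alpha)}=\emptyset$, no finite sum of the spaces $C(L_n)$ contains
$X_\alpha$. Hence neither does $Z$.

Suppose that $E\subset Y$ is isomorphic to $X_1$. The projection to $\ell_1$ is
compact on $E$. So the projection to $X_\alpha$ is an isomorphism on a subspace of
finite codimension in $E$, and $A$ is compact on the image of this subspace. This
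contradicts Lemma~\ref{test} with $\delta=\alpha$ and $\gamma_0=0$.
\end{proof}

For subspaces of $X_\alpha$ itself the answer depends on $\alpha$. The last part
of the main theorem uses a result of Bourgain \cite{Bo}, in the form stated in
\cite[Theorem 2.3]{KL}: \emph{an operator on $C(K)$ whose Szlenk index exceeds
$\omega^\alpha$ fixes $C(\omega^{\omega\cdot\alpha})$.}

\begin{theorem}\label{main}
Let $1\le\alpha<\omega_1$.
\begin{enumerate}
\item If $\alpha$ is not of the form $\omega^\lambda$ with $\lambda$ a limit
ordinal, then $X_\alpha$ has a subspace $Y$ such that neither $Y$ nor
$X_\alpha/Y$ contains $X_\alpha$. Moreover, $Y$ can be chosen with
$\Sz(X_\alpha/Y)<\Sz(X_\alpha)$.
\item If $\alpha=\omega^\lambda$ with $\lambda$ a limit ordinal, then every
subspace $Y$ of $X_\alpha$ with $\Sz(X_\alpha/Y)<\Sz(X_\alpha)$ contains
$X_\alpha$.
\item If $\alpha=\omega^\alpha$, then for every subspace $Y$ of $X_\alpha$, $Y$
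or $X_\alpha/Y$ contains $X_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) It is enough to find $Y$ which does not contain $X_\alpha$ and satisfies
$\Sz(X_\alpha/Y)\le\omega^\alpha$. If $\alpha=1$, put $\beta=0$. If $\alpha$ is not
a power of $\omega$, let $\beta$ be the power of $\omega$ with
$\beta<\alpha<\beta\omega$. In both cases $\beta<\alpha<\beta+1+\alpha$. By
Theorem~\ref{kernels} there is an operator from $X_\alpha$ onto $X_\beta$ whose
kernel $Y$ does not contain $X_\alpha$, and
$\Sz(X_\beta)=\omega^{\beta+1}\le\omega^\alpha$.

In the remaining case $\alpha=\omega^{\xi+1}=\beta\omega$, where
$\beta=\omega^\xi$. Let $(L_n)$ be an $\omega^\alpha$-partition of $K_\alpha$, and
take $M_n,Q_n,F_n$ and $Z$ from Lemma~\ref{renorm}. Apply
Proposition~\ref{construction} with $A_n=R_n$, regarded as an operator into
$F_n$, and let $Y=\ker q$. Then $X_\alpha/Y$ is isomorphic to $Z$, and
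$\Sz(Z)\le\omega^\alpha$. By Lemma~\ref{test}, with $\delta=\alpha$ and
$\gamma_0=0$, the space $Y$ does not even contain $X_1$.

(2) Put $Z=X_\alpha/Y$. Since $\Sz(Z)$ is a power of $\omega$, we have
$\Sz(Z)\le\omega^\alpha$, and hence $\Sz(Z,1/2)<\omega^\alpha$. Choose
$\zeta<\lambda$ with $\Sz(Z,1/2)\le\omega^{\omega^\zeta}$ and put
$\delta=\omega^{\zeta+1}$. By \eqref{submult}, $\Sz(Z)\le\omega^\delta$, so $Z$
does not contain $X_\delta$. Because $\zeta+1<\lambda$, we have
$\delta+\alpha=\alpha$. By Proposition~\ref{positive}(2), $Y$ contains $X_\alpha$.

(3) Here $\alpha$ is a limit ordinal, so (2) applies with $\lambda=\alpha$. If $Y$
does not contain $X_\alpha$, it follows that $\Sz(X_\alpha/Y)>\omega^\alpha$. The
quotient map has the same Szlenk index as $X_\alpha/Y$, because its adjoint is a
w$^*$-continuous isometry. By Bourgain's theorem it fixes
$C(\omega^{\omega\cdot\alpha})$. This space is $X_\alpha$, since
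$\omega\cdot\alpha=\omega^{1+\alpha}=\omega^\alpha$.
\end{proof}

Parts (1) and (2) settle the problem for all $\alpha$ when the quotient has
smaller Szlenk index. Without this restriction the theorem leaves undecided the
ordinals $\alpha=\omega^\lambda$ for which $\lambda$ is a limit ordinal and
$\lambda<\alpha$. The first of these is $\alpha=\omega^\omega$. By
Proposition~\ref{positive}(2), a counterexample for such an $\alpha$ would require
a quotient of $X_\alpha$ which contains $X_\delta$ for every $\delta<\alpha$ but
does not contain $X_\alpha$. We do not know whether such a quotient exists.

\end{document}
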